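\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\title[Totally equimodular matrices: short proofs]{Totally equimodular matrices:
short proofs of decomposition and triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chervet, Grappe, and Vall\'ee proved that the rows of a totally equimodular
$0,\!\pm1$ matrix of full row rank decompose into four kinds of bricks.
We give a short proof of this theorem. It reads the bricks off the matrix
modulo two and uses only elementary linear algebra.

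We then obtain the Hilbert basis and a regular unimodular Hilbert triangulation
of the cone generated by the rows, by repeating one operation: the stellar
subdivision at a half-sum of generators. This requires neither a computer
verification nor the classification of thick te-interlaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Box-total dual integrality and the decomposition theorem}

Box-totally dual integral (box-TDI) systems, which go back to Edmonds and
Giles~\cite{EG}, are a source of min-max theorems in combinatorial optimization.
The classical examples come from \emph{totally unimodular} matrices, whose minors
all lie in $\{0,\pm1\}$.
A matrix of full row rank is \emph{equimodular} if its nonzero maximal minors are
equal up to sign, and a matrix is \emph{totally equimodular} if each linearly
independent set of its rows is equimodular.
Chervet, Grappe, and Robert~\cite{CGR} showed that the latter matrices are
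exactly the matrices $A$ for which every polyhedron $\{x\colon Ax\leq b\}$ is
box-TDI.

Chervet, Grappe, and Vall\'ee~\cite{CGV} found the structure of totally
equimodular matrices of full row rank; we recall their result as
Theorem~\ref{thm:dec}.
Their proof has three parts.
A minimal counterexample, analyzed in six claims, shows how minimal non-totally
unimodular sets of rows can intersect.
Sets of rows with a common support are then shown to be of two types, by means of
complement orbits of $0,\!1$ matrices, Camion's theorem~\cite{Camion}, and
polarity of box-TDI cones.
The converse is an induction that follows the whole decomposition through a
pivot.

To our knowledge, this is the only proof so far.
The theorem has since been used by Grappe and Vall\'ee~\cite{GV} to recognize
these matrices in polynomial time, and by Pisanu~\cite{Pisanu} to list the
minimally non-totally equimodular matrices.
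In particular, Grappe and Vall\'ee deduce from it that the decomposition is
visible in the binary matroid of the rows~\cite[Section~3.1]{GV}.

\medskip
\noindent\textbf{Contributions.}
We prove the decomposition theorem, in both directions, by taking the binary
description as the starting point.
The main step is Lemma~\ref{lem:twins}: a class of at least two rows with the
same support neither gains nor loses a member when one pivots on another row.
Its proof is a dimension count.
It yields the disjointness of the bricks, the formula for the determinant, and
the converse.
The two types of rows with a common support come from a congruence modulo four.

No result of~\cite{CGV} is assumed, but several ideas are borrowed.
The trimming operation and Lemma~\ref{lem:trim}(ii) are from~\cite{CGV}.
Lemma~\ref{lem:binary} is essentially~\cite[Lemma~3.1]{GV}, and
Lemma~\ref{lem:minimal} is a coarse form of~\cite[Theorem~3.1]{Pisanu}.
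In those papers both are consequences of the decomposition theorem, whereas here
they are proved directly.
Lemma~\ref{lem:odd} is a variant of a parity theorem of
Truemper~\cite{Truemper}, and its proof is close to the one that~\cite{CGV} gives
for that theorem.

\subsection{Hilbert triangulations of cones}

A unimodular Hilbert triangulation of a cone expresses each of its integer points
with at most as many Hilbert basis elements as the dimension; see~\cite{Sebo}.
The second main result of~\cite{CGV} is that a simplicial cone generated by the
rows of a totally equimodular matrix has a regular such triangulation, provided
that its so-called thick bricks have at most six rows.
The proof determines the Hilbert basis by counting lattice points, uses the
triangulation of the second hypersimplex from~\cite{DST}, and treats four
remaining cases by computer.
Choi and Vall\'ee~\cite{CV} later proved that larger thick bricks do not exist,
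which made the result unconditional.

\medskip
\noindent\textbf{Contributions.}
We prove the unconditional statement by hand, with one construction for bricks of
all sizes, so that~\cite{CV} is not needed.
The Hilbert basis is a by-product.
Stellar subdivision at half-sums is a standard way of triangulating a cone whose
determinant is a power of two, see Bruns and von Thaden~\cite{BT}, and it is used
in~\cite{CGV} for te-laces.
What we add is an order of the subdivisions in which every new generator belongs
to the Hilbert basis.

\subsection{Outline}

Section~\ref{sec:def} fixes the notation.
Sections~\ref{sec:dec} and~\ref{sec:tri} state the two theorems and sketch the
arguments.
The complete proofs are in Sections~\ref{sec:pdec} and~\ref{sec:ptri}.

\section{Definitions and notation}\label{sec:def}

\subsection{Sets of vectors and matrices}

A finite set $X$ of vectors is viewed as the matrix having these vectors as rows.
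Its $l$-th column is $X^l$, and the sum of its vectors is $\sigma(X)$.
If $X$ is integer and linearly independent, $d(X)$ denotes the gcd of its maximal
minors, with $d(\emptyset)=1$.
When $X$ is equimodular, $d(X)$ is thus the absolute value of each nonzero
maximal minor, called the \emph{equideterminant} in~\cite{CGV}.

A \emph{$0,\!\pm1$ set} is a set of $0,\!\pm1$ vectors that is linearly
independent over $\Q$.
It is a \emph{te-set} if all its subsets are equimodular, and a \emph{tu-set} if
it is totally unimodular.
So a tu-set is a te-set all of whose subsets $X$ have $d(X)=1$.

Congruences are modulo $2$ unless another modulus is given.
A \emph{circuit} of a $0,\!\pm1$ set is a minimal nonempty subset $C$ with
$\sigma(C)\equiv0$.
A set is \emph{independent modulo~$2$} if it contains no circuit, or
equivalently if it has an odd maximal minor.
Two distinct vectors are \emph{twins} if they have the same support.
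Circuits have at least two vectors, and those of size two are the pairs of twins.
A \emph{twin class} is a maximal subset of vectors with the same support.

\begin{remark}\label{rem:pairs}
Let $\{a,b\}$ be a $0,\!\pm1$ set, so that its $2\times2$ minors lie in
$\{0,\pm1,\pm2\}$.
If $a$ and $b$ are twins, these minors are even, hence the pair is equimodular
and $d(\{a,b\})=2$.
Otherwise some minor is $\pm1$, and the pair is equimodular if and only if no
minor is $\pm2$.
This means that $a$ and $b$ \emph{agree up to sign} on their common support:
their restrictions to it are equal or opposite.
\end{remark}

\subsection{Cones and triangulations}

Let $A$ be a linearly independent set of integer vectors, and $\cone(A)$ the set
of its nonnegative combinations.
The \emph{Hilbert basis} of this cone consists of its nonzero integer points that
are not the sum of two nonzero integer points of the cone.
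We describe a triangulation of $\cone(A)$ by its maximal cones, and identify each
of them with its set $G$ of integer generators.
The triangulation is \emph{Hilbert} if all generators are in the Hilbert basis,
and \emph{regular} if its maximal cones are the domains of linearity of a convex
piecewise linear function.
It is \emph{unimodular} if $d(G)=1$ for every $G$.
In that case, each integer point of $\cone(A)$ is a nonnegative integer
combination of some $G$.

\section{Decomposition of totally equimodular matrices}\label{sec:dec}

We use the terminology of~\cite{CGV}.
Consider a te-set $B$ that is not a tu-set.
It is a \emph{te-lace} if its proper subsets are all tu-sets, and a
\emph{te-interlace} if its pairs are all te-laces.
By Remark~\ref{rem:pairs}, the te-interlaces are the te-sets made of at least two
vectors with the same support.
A te-interlace $B$ is \emph{thin} if $d(B)=2^{|B|-1}$, and \emph{thick} if
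$d(B)=2^{|B|}$.
The \emph{te-bricks} are the tu-sets, the te-laces, and the thin and thick
te-interlaces.

A family of disjoint te-bricks is \emph{mutually-tu} if the following holds.
Whenever a subset of their union meets at least two of them, includes no te-lace
of the family, and has at most one vector in each te-interlace of the family,
this subset is a tu-set.

\begin{theorem}[{Chervet, Grappe, and Vall\'ee~\cite[Theorem~3.5]{CGV}}]\label{thm:dec}
A $0,\!\pm1$ set $A$ is a te-set if and only if it can be partitioned into
mutually-tu te-bricks:
\[
A=U\sqcup L_1\sqcup\dots\sqcup L_k\sqcup S_1\sqcup\dots\sqcup S_\ell
\sqcup T_1\sqcup\dots\sqcup T_m,
\]
where $U$ is a tu-set, the $L_i$ are te-laces, the $S_i$ are thin te-interlaces,
and the $T_i$ are thick te-interlaces.
\end{theorem}

\begin{proof}[Sketch]
In a te-set, the te-laces are the circuits.
Call a \emph{block} a circuit of size at least three or a twin class of size at
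least two.
Pivoting on a row outside a block $B$ leaves it a block with the same
equideterminant, whence $d(A)=d(B)\,d(A\setminus B)$.
This forces the blocks to be disjoint, and they are the bricks other than~$U$.
A parity argument shows that a te-interlace is thin or thick.
Conversely, a minimal non-equimodular set either is independent modulo~$2$ or
consists of twins, and a union of mutually-tu te-bricks contains no such set.
\end{proof}

By the \emph{bricks of a te-set} $A$ we mean its blocks together with the set $U$
of its remaining vectors.
The proof also gives
\begin{equation}\label{eq:product}
d(A)=\prod_{B\text{ brick of }A}d(B).
\end{equation}

\section{Hilbert triangulation of te-cones}\label{sec:tri}

A \emph{te-cone} is a cone generated by a te-set.
For a te-brick $B$, let $H(B)$ consist of $B$ and of the following vectors:
\begin{itemize}
\item the vector $\frac12\sigma(B)$, if $B$ is a te-lace;
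\item the \emph{midpoints} $\frac12(a+b)$ for distinct $a,b\in B$, if $B$ is a
te-interlace;
\item in addition, if $B$ is thick, the \emph{quarter vectors}: the single vector
$\frac14\sigma(B)$ if it is integer, and otherwise the vectors
$\frac14\sigma(B)+\frac12a$ for $a\in B$.
\end{itemize}

The next statement combines~\cite[Theorems~4.2 and~4.4]{CGV}
and~\cite[Corollary~1.3]{CV}.

\begin{theorem}\label{thm:tri}
For every te-set $A$, the cone $\cone(A)$ has a regular unimodular Hilbert
triangulation.
Its Hilbert basis is the union of the sets $H(B)$ over the bricks $B$ of~$A$.
\end{theorem}

\begin{proof}[Sketch]
Subdividing at an integer half-sum of generators preserves regularity and halves
the determinant of each cone that is split.
A te-lace needs one subdivision, and a thin te-interlace is subdivided at its
midpoints in any order.
A thick one is subdivided at the midpoints of a perfect matching, then at its
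quarter vectors, and then at the other midpoints.
By~\eqref{eq:product}, doing this for all bricks brings every determinant down
to~$1$.
\end{proof}

\section{Proofs of the results of Section~\ref{sec:dec}: decomposition}\label{sec:pdec}

\subsection{Trims and twins}

In this subsection, $A$ is a $0,\!\pm1$ set all of whose pairs are equimodular.
Fix $c\in A$ and $j\in\supp(c)$.
For $a\in A\setminus\{c\}$, put
\[
a'=\begin{cases}
\frac12\,(a-a_jc_j\,c)&\text{if $a$ is a twin of $c$,}\\[2pt]
a-a_jc_j\,c&\text{otherwise.}
\end{cases}
\]
For $X\subseteq A$, put $X'=\{a'\colon a\in X\setminus\{c\}\}$.
We call $A'$ the \emph{trim} of $A$ at $(c,j)$, or at $c$ when the column does
not matter.
It is the rescaled trim of~\cite{CGV}, except that we keep the zero column~$j$.

\begin{lemma}\label{lem:trim}
The trim has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A'$ is a $0,\!\pm1$ set. Each $a'$ equals $a$ outside $\supp(c)$, and
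agrees up to sign with $c$ on $\supp(a')\cap\supp(c)$.
\item Let $X\subseteq A$ contain $c$ and exactly $t$ twins of $c$.
If $X$ is equimodular, then so is $X'$, and $d(X)=2^t\,d(X')$.
Conversely, if $X'$ is equimodular for every choice of $j\in\supp(c)$, then so
is~$X$.
\item If $Y\subseteq A\setminus\{c\}$ contains no twin of $c$, then
$\sigma(Y')\equiv0$ if and only if $\sigma(Y)\equiv0$ or $\sigma(Y)\equiv c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $A'\cup\{c\}$ arises from $A$ by invertible row operations, so $A'$
is linearly independent.
Clearly $a'=a$ outside $\supp(c)$.
Let $\varepsilon=a_jc_j$.
If $\varepsilon=0$, then $a'=a$ and Remark~\ref{rem:pairs} applies.
Otherwise, $a'_l\in\{0,-\varepsilon c_l\}$ for all $l\in\supp(c)$.
For a twin of $c$ this is due to the factor $\frac12$, and for any other vector
it holds because $a=\varepsilon c$ on their common support.

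(ii) Column $j$ of $X'$ is zero.
Expanding along it shows that the nonzero maximal minors of $X$ that use
column~$j$ are, up to sign, $2^t$ times the nonzero maximal minors of~$X'$.
This gives the first assertion.
For the converse, let $\delta_j$ be the common absolute value of these minors
of~$X$.
Two columns $j,l\in\supp(c)$ of $X$ either are equal up to sign or lie in a
common basis of columns, and in both cases $\delta_j=\delta_l$.
As every nonzero maximal minor of $X$ uses a column of $\supp(c)$, the set $X$ is
equimodular.

(iii) Over $\F_2$, the map $x\mapsto x+x_jc$ is linear with kernel $\{0,c\}$, and
it sends each $a\in Y$ to~$a'$.
\end{proof}

By (ii), a trim of a te-set is a te-set.
By (iii), if $X$ contains $c$ and no twin of $c$, then $X$ is independent
modulo~$2$ if and only if $X'$ is, and if $X$ is a circuit then so is~$X'$.

\begin{lemma}\label{lem:twins}
Let $I$ be a twin class of $A$ with $|I|\geq2$ and $c\notin I$.
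Then $I'$ is a twin class of~$A'$.
If $I$ is equimodular, then so is $I'$, and $d(I')=d(I)$.
\end{lemma}

\begin{proof}
Column $l$ of $I'$ is $I^l-c_jc_lI^j$.
If both terms are nonzero, then $j$ and $l$ lie in the common support of $c$ and
of each vector of $I$, so the terms cancel by Remark~\ref{rem:pairs}.
Hence each nonzero column of $I'$ is a column of $I$ up to sign.
It follows that the vectors of $I'$ have a common support $W$, and that the
nonzero maximal minors of $I'$ are maximal minors of $I$ up to sign.

Suppose that $\supp(r')=W$ for some $r\in A\setminus(I\cup\{c\})$, and take
distinct $a,b\in I$.
By Lemma~\ref{lem:trim}(i), the three vectors $a',b',r'$ agree up to sign with
$c$ on $W\cap\supp(c)$.
On $W\setminus\supp(c)$ they equal $a,b,r$.
As $r$ is a twin of neither $a$ nor $b$, all three agree up to sign with $r$
there.
So $a',b',r'$ lie in a space of dimension at most two, contradicting the linear
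independence of~$A'$.
\end{proof}

\subsection{Te-laces and blocks}

\begin{lemma}\label{lem:binary}
A subset of a te-set is a tu-set if and only if it is independent modulo~$2$.
Its te-laces are its circuits, and each circuit $C$ has $d(C)=2$.
\end{lemma}

\begin{proof}
A tu-set has an odd maximal minor.
Conversely, a nonempty set $X$ that is independent modulo~$2$ has no twins.
Its trim $X'$ at any of its vectors is independent modulo~$2$, and
$d(X)=d(X')$.
By induction $d(X)=1$.
The same applies to the subsets of $X$, so $X$ is a tu-set.
The te-laces, being the minimal subsets that are not tu-sets, are therefore the
circuits.
A circuit of size two has $d=2$.
A larger one has no twins, so trimming it at one of its vectors gives a smaller
circuit with the same value of~$d$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $C$ be a circuit of a te-set $A$ with $|C|\geq3$, and let
$r\in A\setminus C$.
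Then $r\not\equiv\sigma(P)$ for all $P\subseteq C$.
\end{lemma}

\begin{proof}
We use induction on $|C|$.
If $r\equiv\sigma(P)$, then also $r\equiv\sigma(C\setminus P)$.
So both parts are nonempty, and we may assume $|P|\geq2$.
Take $c\in P$.
It has no twin in $C$, and it is not a twin of $r$ because
$\sigma(P\setminus\{c\})\not\equiv0$.
Trim $C\cup\{r\}$ at~$c$.
Then $C'$ is a circuit and $r'\equiv\sigma(P')$.
If $|C|\geq4$, this contradicts the induction hypothesis.
If $|C|=3$, write $P=\{c,p\}$ and $C\setminus P=\{q\}$.
Then $\{q,r\}$ is a twin class of $C\cup\{r\}$, yet $p'$ is a twin of $q'$,
contrary to Lemma~\ref{lem:twins}.
\end{proof}

Recall that a block is a circuit of size at least three or a twin class of size
at least two.

\begin{lemma}\label{lem:product}
If $B$ is a block of a te-set $A$, then $d(A)=d(B)\,d(A\setminus B)$.
\end{lemma}

\begin{proof}
We use induction on $|A\setminus B|$, the case $A=B$ being trivial.
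Trim at some $c\in A\setminus B$.
Then $c$ has no twin in $B$, and $B'$ is a block of $A'$ with $d(B')=d(B)$.
For a twin class this is Lemma~\ref{lem:twins}, and for a circuit it follows from
Lemmas~\ref{lem:span}, \ref{lem:trim}(iii), and~\ref{lem:binary}.
If $c$ has $t$ twins in $A$, we get
\[
d(A)=2^t\,d(A')=d(B')\cdot2^t\,d(A'\setminus B')=d(B)\,d(A\setminus B).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:disjoint}
In a te-set, a circuit $C$ with $|C|\geq3$ meets no other circuit.
\end{lemma}

\begin{proof}
Suppose that a circuit $D\neq C$ meets $C$.
Then $D\setminus C$ is a tu-set, so $d(C\cup D)=2$ by Lemma~\ref{lem:product}.
Now replace a row of $C\setminus D$ by $\sigma(C)$, and a row of $D\setminus C$
by $\sigma(D)$.
This preserves the maximal minors of $C\cup D$ and creates two even rows.
So $4$ divides $d(C\cup D)$, a contradiction.
\end{proof}

\subsection{Thin and thick te-interlaces}

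\begin{lemma}\label{lem:odd}
In a trim of a te-interlace, every circuit has odd size.
\end{lemma}

\begin{proof}
Let the trim be taken at $c$, and write the circuit as $T'$ with $c\in T$.
By Lemmas~\ref{lem:trim}(ii) and~\ref{lem:binary}, we have $d(T)=2^{|T|}$, and
$d(X)=2^{|X|-1}$ whenever $c\in X\subsetneq T$.
Keep only $|T|$ linearly independent columns.
Then $T$ becomes a square te-set with entries $\pm1$, and these values of $d$ are
unchanged.

Trim $T$ at $(c,l)$ for an arbitrary column $l$, and delete that column.
By Lemma~\ref{lem:trim}(ii), the resulting square matrix $N$ has determinant
$\pm2$, and its smaller minors are $0$ or $\pm1$.
So its columns are dependent modulo~$2$, while each proper subset of them has a
maximal minor $\pm1$ and is independent modulo~$2$.
Hence the sum of all the columns is even, that is, every row of $N$ has an even
number of nonzero entries (a fact due to Camion~\cite{Camion}).

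Fix $a\in T\setminus\{c\}$.
Let $P$ and $Q$ be the sets of columns where $a$ and $c$ are equal and opposite,
respectively.
Both are nonempty, by linear independence.
The support of $a'$ is $Q$ when $l\in P$, and it is $P$ when $l\in Q$.
So $|P|$ and $|Q|$ are even, and $|T'|=|P|+|Q|-1$ is odd.
\end{proof}

\begin{lemma}\label{lem:thick}
Every te-interlace $I$ is thin or thick.
If it is thick, then $|I|$ is even and at least four, and the entries of
$\sigma(I)$ on the support of $I$ are all $0$ or all $2$ modulo~$4$.
\end{lemma}

\begin{proof}
Negating a vector of $I$ changes all these entries by $2$ modulo~$4$.
We may thus assume that some column $j$ of $I$ is all ones.
The trim at $(c,j)$ is then $I_c=\{\frac12(a-c)\colon a\in I\setminus\{c\}\}$,
and $d(I)=2^{|I|-1}d(I_c)$.
If no $I_c$ contains a circuit, then $I$ is thin by Lemma~\ref{lem:binary}.

Otherwise, take a shortest circuit among all the sets $I_c$, and write it as
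$\{\frac12(a-c)\colon a\in T\setminus\{c\}\}$ with $c\in T$.
By Lemma~\ref{lem:odd}, $|T|$ is even and at least four.
Since the circuit has an even sum,
\[
\sigma(T)\equiv|T|\,c\pmod 4 .
\]
Suppose that there is some $r\in I\setminus T$.
As $|T|$ and $c-r$ are even, we also have $\sigma(T)\equiv|T|\,r\pmod4$.
So the $|T|$ vectors $\frac12(a-r)$, $a\in T$, have an even sum, and can be
partitioned into circuits of~$I_r$.
These circuits have odd size, so there are at least two of them.
Each has size at least $|T|-1$, which is impossible for $|T|\geq4$.

Hence $T=I$.
Then $I_c$ is a circuit, so $d(I)=2^{|I|}$, and the displayed congruence gives
the last assertion.
\end{proof}

\subsection{Proof of the decomposition theorem}

One more lemma is needed for the converse.

\begin{lemma}\label{lem:minimal}
Let $A$ be a $0,\!\pm1$ set that is not equimodular, but whose proper subsets
are.
Then either $A$ is independent modulo~$2$, or all its vectors have the same
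support.
\end{lemma}

\begin{proof}
We use induction on $|A|$.
The claim is clear for $|A|\leq2$.
If $|A|\geq3$, all pairs are equimodular and we can trim.
By Lemma~\ref{lem:trim}(ii), for each $c\in A$ there is a column $j$ such that
the trim $A'$ at $(c,j)$ again satisfies the hypothesis.
Since a pair of twins is equimodular, the induction hypothesis says that $A'$
either is independent modulo~$2$ or consists of at least three twins.

Suppose that $A$ has no twins, and take any $c$.
If $A'$ had three twins $a',b',e'$, Lemma~\ref{lem:trim}(iii) would give
$a+b\equiv c\equiv a+e$, so that $b$ and $e$ would be twins.
Hence $A'$ is independent modulo~$2$, and so is~$A$.

Suppose now that $A$ has a twin class $I$ with $|I|\geq2$.
If $I\neq A$, take $c\notin I$.
By Lemma~\ref{lem:twins}, $I'$ is an equimodular twin class of $A'$, and in
particular $I'\neq A'$.
So $A'$ contains two twins but does not consist of twins, a contradiction.
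Therefore $I=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec} and of~\eqref{eq:product}]
Let $A$ be a te-set.
Its blocks are pairwise disjoint by Lemma~\ref{lem:disjoint}.
Each is a te-lace or a thin or thick te-interlace, by Lemmas~\ref{lem:binary}
and~\ref{lem:thick}.
Every circuit of $A$ is a block or a pair inside a twin class.
So a subset that includes none of these te-laces and has at most one vector in
each of these te-interlaces contains no circuit, and is a tu-set by
Lemma~\ref{lem:binary}.
This shows both that the set $U$ of vectors outside the blocks is a tu-set, and
that the bricks are mutually-tu.
Removing the blocks one at a time with Lemma~\ref{lem:product}
gives~\eqref{eq:product}.

Conversely, let $A$ be partitioned into mutually-tu te-bricks, and suppose that
it has a minimal non-equimodular subset $X$.
Since te-bricks are te-sets, $X$ meets at least two of them.
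We apply Lemma~\ref{lem:minimal} to~$X$.
If $X$ is independent modulo~$2$, it includes no te-lace and no two vectors of a
te-interlace, because these are circuits.
Then $X$ is a tu-set by the mutually-tu property, a contradiction.
Otherwise, $X$ contains two twins from different te-bricks.
They form a tu-set by the mutually-tu property, contrary to
Remark~\ref{rem:pairs}.
\end{proof}

\section{Proofs of the results of Section~\ref{sec:tri}: triangulation}\label{sec:ptri}

\subsection{Halving}

Consider a triangulation, and a set $F$ of at least two generators of one of its
cones such that $h=\frac12\sigma(F)$ is integer.
\emph{Halving at $F$} is the stellar subdivision at $h$.
It replaces each maximal cone $G\supseteq F$ by the cones
$(G\setminus\{g\})\cup\{h\}$, for $g\in F$, and keeps the other maximal cones.
No cone contains $F$ afterwards, even after further halvings.
The following is standard.

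\begin{lemma}\label{lem:halving}
Halving preserves regularity, and each new maximal cone obtained from $G$ has
$d=d(G)/2$.
\end{lemma}

\begin{proof}
By multilinearity, replacing $g$ by $h$ halves every maximal minor of~$G$.
Define $\psi(\sum_{g\in G}\lambda_gg)=\min_{g\in F}\lambda_g$ on the maximal
cones $G\supseteq F$, and $\psi=0$ on the others.
This function is continuous.
It is concave on each old cone, and its domains of linearity there are the new
cones.
So if a convex function $\varphi$ induces the old triangulation, then
$\varphi-\varepsilon\psi$ induces the new one for small $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{lem:brick}
For every te-brick $B$, a sequence of halvings turns $\cone(B)$ into a unimodular
triangulation with generators in $H(B)$.
\end{lemma}

\begin{proof}
The vectors of $H(B)$ are integer, by Lemmas~\ref{lem:binary}
and~\ref{lem:thick}.
A tu-set needs no halving.
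A te-lace has $d(B)=2$, so halving at $B$ suffices.

Let $B$ be a te-interlace, and put $\rho(G)=|G\cap B|$ for a maximal cone $G$.
It is enough to reach a triangulation in which each $G$ satisfies
\begin{equation}\label{eq:rho}
d(G)=2^{\max(\rho(G)-1,\,0)}.
\end{equation}
Indeed, we then halve at pairs $\{a,b\}\subseteq B$ as long as some cone contains
one.
This introduces only midpoints.
It preserves~\eqref{eq:rho}, because in each cone that is split, $\rho\geq2$
drops by one and $d$ is halved.
In the end $\rho\leq1$, hence $d=1$, for all maximal cones.

If $B$ is thin, then $G=B$ already satisfies~\eqref{eq:rho}.
If $B$ is thick, then $|B|$ is even and at least four.
Partition $B$ into pairs, halve at each of them, and let $M$ be the set of their
midpoints.
Each maximal cone $G$ now consists of $M$ and one vector from each pair, so that
$d(G)=2^{|B|/2}=2^{\rho(G)}$.
Note that $\frac12\sigma(M)=\frac14\sigma(B)$.

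If $\frac14\sigma(B)$ is integer, halve at $M$.
This halves $d$ and preserves $\rho$ in every maximal cone, which
gives~\eqref{eq:rho}.

Otherwise, as long as some cone contains $M\cup\{a\}$ with $a\in B$, halve at
this set.
The new generator is the quarter vector $\frac14\sigma(B)+\frac12a$.
A new cone either omits $a$, in which case it still contains $M$ and $\rho$ drops
by one, or omits a vector of $M$, in which case $\rho$ is unchanged.
So throughout, $d(G)=2^{\rho(G)}$ if $M\subseteq G$, and $d(G)=2^{\rho(G)-1}$
otherwise.
When we stop, the cones containing $M$ have $\rho=0$, and~\eqref{eq:rho} holds.
\end{proof}

\subsection{Proof of the triangulation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $B_1,\dots,B_s$ be the bricks of $A$.
Starting from $\cone(A)$, perform the halvings of Lemma~\ref{lem:brick} for each
brick in turn.
At every stage, the maximal cones are the sets $G=G_1\cup\dots\cup G_s$, where
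$G_i$ is a maximal cone of the current triangulation of $\cone(B_i)$.
The equality $d(G)=\prod_id(G_i)$ holds initially by~\eqref{eq:product}, and a
halving divides both sides by two in the cones that it splits.
By Lemma~\ref{lem:halving}, the final triangulation is thus regular and
unimodular.
Its generators lie in $H=\bigcup_iH(B_i)$, so every integer point of $\cone(A)$
is a sum of vectors of~$H$.

It remains to check that no $h\in H$ is a sum of two or more vectors of $H$,
repetitions allowed.
Use coordinates in the basis $A$, and call their sum the \emph{degree}.
All vectors of $H$ have degree at least one.
This settles the vectors of $A$ and the midpoints, which have degree one.
Any other $h$ comes from a brick $B$, and its summands lie in $H(B)$ because
coordinates are nonnegative.
If $h=\frac12\sigma(B)$ for a te-lace $B$, its coordinates are not all integer,
so $h$ itself is a summand.
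If $h$ is a quarter vector, its coordinates are not all half-integer, so some
summand is a quarter vector of $B$, and these all have the same degree.
In both cases there is no room for a second summand.
Hence $H$ is the Hilbert basis of $\cone(A)$, and the triangulation is Hilbert.
\end{proof}

\end{document}
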